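# Noncommutative ruled surfaces from their anticanonical curves: a direct proof of Rains's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains proved that a rationally ruled surface with an anticanonical curve has noncommutative deformations parametrized by the Jacobian of the curve, that the basic isomorphisms of birational geometry survive deformation, and that Quot schemes remain projective. We give a short proof that uses no earlier construction of a noncommutative surface. One Hilbert basis argument produces planes, ruled surfaces and blowups together, over any noetherian ring.

## 1. Introduction

### 1.1. The theorem

Let $k$ be an algebraically closed field of any characteristic. Consider a *tower*
$$Y=Y_m\to\cdots\to Y_1\to Y_0\to Z .$$
Here $Y_0\to Z$ is a $\mathbb P^1$-bundle over a smooth projective curve, or is $\mathbb P^2\to\operatorname{Spec}k$. The other maps are blowups of points. Write $\rho$ for the maps to $Z$. Let $Q\in|-K_Y|$, possibly reducible or nonreduced, and put
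$$J=\operatorname{Pic}^0(Q)/\rho^*\operatorname{Pic}^0(Z).$$
Like Rains, we omit the case where $Y$ is irrational and $Q$ is integral, in which $J$ is a point. Otherwise $\dim J=1$.

A noncommutative surface $X$ is given by an abelian category $\operatorname{qcoh}X$ with an object $\mathcal O_X$. Its noetherian objects are called *coherent*. We prove the main theorem of [R19] in the following form.

**Theorem A (deformations).** *There is a flat family $X^q$, $q\in J$, of locally noetherian Grothendieck categories whose fibre at the identity is $\operatorname{qcoh}Y$. Each $X=X^q$ has the following properties.*

1. *It has an ample sequence. The category $D^b(\operatorname{coh}X)$ is smooth and proper, with Serre functor $\theta[2]$ for an autoequivalence $\theta$ of $\operatorname{qcoh}X$.*
2. *$Q$ is an anticanonical divisor: there is a transformation $t:\theta\to\mathrm{id}$, injective on a set of generators, and the objects killed by $t$ form $\operatorname{qcoh}Q$.*
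3. *The derived restriction to $Q$ of a point sheaf has determinant $q\in J$.*

*The construction works over any noetherian ring, with $Y$ and $Q$ varying as well, and commutes with base change.*

The construction deforms the whole tower. We call $X_0$ a noncommutative plane or ruled surface, and $X_j$ the *blowup* of $X_{j-1}$. Any point of the anticanonical curve can be blown up. The functor $\theta$ moves these points by an automorphism $\tau$ of the curve.

**Theorem B (birational geometry).**

1. *Blowups at two points in different $\tau$-orbits commute.*
2. *A one-point blowup of a noncommutative ruled surface is also a one-point blowup of its elementary transform.*
3. *The deformations of the ruled surface $\mathbb F_1$ are the one-point blowups of noncommutative planes.*
4. *The two rulings of $\mathbb P^1\times\mathbb P^1$ give the same deformation if $\mathcal O(1,-1)|_Q$ is not a power of $q$.*

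Coherent objects have ranks and Chern classes (§5). Call a divisor class $H$ *big and nef* if, on each geometric fibre, $H^2>0$ and $H\cdot c_1(N)\ge0$ for all coherent $N$ of rank $0$. Such classes exist, and they include the ample classes of [R19].

**Theorem C (Quot schemes).** *Let $X$ be such a surface over a noetherian ring $R$, let $M$ be coherent, and let $H$ be big and nef. On noetherian $R$-algebras, the functor of flat quotients of $M$ with a given $H$-Hilbert polynomial is represented by a projective $R$-scheme.*

We do not treat the further topics of [R19], such as quasi-ruled surfaces that are not ruled, difference operators, or Poisson moduli spaces.

### 1.2. Earlier work and what is new

Rains treated rational $Y$ with smooth $Q$ in [R16], and the general case in [R19] and the monograph [R25]. Particular birational transformations were constructed in [PV, RSS].

The known general proof starts from three separate theories: noncommutative planes [ATV, BP], noncommutative $\mathbb P^1$-bundles [V2], and Van den Bergh's blowups [V1]. It computes their derived categories and extends each theory to families. For Quot schemes it also uses a description of the effective cone, the Hilbert schemes of [NS], and the generic flatness theorem of [AZ].

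Rains observed that the resulting surfaces are hearts of simple $t$-structures on glued categories. He noted in the introduction to [R19], and again in [R25], that he could not justify this description without the earlier constructions.

**We justify it directly, and so remove all the inputs just listed.** There are three new points.

- Theorem 4 constructs planes, ruled surfaces and blowups by one argument.
- The same theorem applies to a composite of contractions. This reduces the four parts of Theorem B to one proposition.
- Quot schemes are bounded by Serre duality and the Hodge index theorem.

By [R19, §4], our surfaces are the ones Rains studies. That identification only compares the two statements. No proof below uses a result of [R16, R19, R25].

We do borrow ideas. The glued category and its candidate $t$-structure are Rains's. So are the use of $\chi(N,N)$ in §6 and the filtration by rank one sheaves in §7. Lifting the noetherian property from a divisor goes back to [ATV]. Section 3 adapts arguments on relative Calabi–Yau structures [BD, KPS], on composing twists [HS, Ba], and on connected groups of autoequivalences [Ro].

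**Conventions.** Triangulated categories are dg-enhanced and functors between them are derived. We write $D(V)$ for the unbounded quasicoherent derived category, $T^c$ for the compact objects of $T$, and $h^j$ for cohomology objects.

## 2. The anticanonical curve

Let $Q_j\in|-K_{Y_j}|$ be the image of $Q$, with maps $p:Q_j\to Q_{j-1}$. Pushing forward $0\to\omega_{Y_j}\to\mathcal O\to\mathcal O_{Q_j}\to0$ gives $p_*\mathcal O_{Q_j}=\mathcal O_{Q_{j-1}}$. By adjunction, $\omega_Q\cong\mathcal O_Q$ and $\chi(\mathcal O_Q)=0$.

### 2.1. Vanishing

Let $0<A\le Q$ be a divisor. If $Y$ is rational and $A\ne Q$, then $h^1(\mathcal O_A)=h^0(\mathcal O_Y(A-Q))=0$. If $A$ is vertical for a ruling, then $h^1(\mathcal O_A)=0$ because $R^1\rho_*\mathcal O_Y=0$. In both cases $\chi(\mathcal O_A)\ge1$.

**Lemma 1** (cf. [CFHR]). *Let $\Lambda$ be a line bundle on $Q$, and let $\xi$ be empty or a point. If $\deg\Lambda|_A+2\chi(\mathcal O_A)>\operatorname{length}\xi$ for all $0<A\le Q$, then $H^1(\Lambda\otimes I_\xi)=0$.*

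*Proof.* Otherwise there is a nonzero map $\Lambda\otimes I_\xi\to\omega_Q$. Its image $F$ has a divisor $A$ as scheme-theoretic support. Then $F$ has finite colength in $\omega_A$, and colength at most $\operatorname{length}\xi$ in $\Lambda|_A$. So $\deg\Lambda|_A+\chi(\mathcal O_A)-\operatorname{length}\xi\le\chi(F)\le-\chi(\mathcal O_A)$. ∎

**Corollary 2.** *Let $p:Q\to Q'$ be a morphism to a projective curve or a point. If $Y$ is irrational, assume that $p$ contracts only vertical curves. Then $R^1p_*\Lambda=0$ for every $p$-ample line bundle $\Lambda$.*

*Proof.* Apply Lemma 1 to $\Lambda\otimes p^*\mathcal O(n)$ for $n\gg0$. ∎

### 2.2. The parameter

To $q\in J$ we attach a line bundle $\lambda$ on $Q$ and a morphism $\varphi:Q\to Z$. When $Z$ is a curve, they will satisfy
$$\varphi^*\xi\cong\rho^*\xi\otimes q^{\deg\xi}\qquad(\xi\in\operatorname{Pic}Z).\tag{1}$$

*Rational $Y$.* Put $\lambda=q$. If $Z=\mathbb P^1$, Lemma 1 shows that $\rho^*\mathcal O(1)\otimes q$ has $h^1=0$, $h^0=2$ and no base points. It defines $\varphi$.

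*Irrational $Y$.* A horizontal component $\Gamma$ of multiplicity one satisfies $0\le2p_a(\Gamma)-2=-\Gamma\cdot(Q-\Gamma)$. So it is an elliptic curve and a connected component of $Q$. No connected component is vertical, since each has $\chi(\mathcal O)=0$. As $Q$ is not integral, either $Q=s\sqcup s'$ for two elliptic sections, or $Q\ge2s$ for a section $s$.

Identify $J$ with $\ker(\operatorname{Pic}^0Q\to\operatorname{Pic}^0s)$. This group is smooth and connected, with tangent space $H^2(\omega_Y)=k$. We define an action $q\mapsto g_q$ of $J$ on $Q$, and put $\varphi=\rho g_q$ and $\lambda=\mathcal O_Q$.

If $Q=s\sqcup s'$, then $J=\operatorname{Pic}^0(s')$ acts by translating $s'$. Choose the sign so that (1) holds.

If $Q\ge2s$, consider the square-zero ideal $I=\omega_s\subset\omega_Q=\mathcal O_Q$. The map $H^1(I)\to H^1(\mathcal O_Q)$ is injective, being dual to $H^0(\mathcal O_Q)\to H^0(\mathcal O_s)$. So global functions, and hence global units, lift from $\mathcal O_Q/I$. Thus $\mathbb G_a=H^1(1+I)\to J$ is injective on points and tangent vectors, and is an isomorphism. The derivation
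$$\delta:\mathcal O_Q\to\mathcal O_s\xrightarrow{d}\omega_s=I$$
has $\delta^2=0$, so $h\in\mathbb G_a$ acts on $Q$ by $1+h\delta$. This multiplies a cocycle $(f_{ab})$ for $\xi$ by $1+h\,d\log f_{ab}$, which gives (1).

These constructions are compatible with the maps $p$. Indeed $p_*\mathcal O=\mathcal O$ identifies the groups $J$, and pullback of 2-forms commutes with taking residues along $s$.

### 2.3. Families

A *datum* over a noetherian ring $R$ consists of the following.

- A smooth projective tower over $R$ with a flat anticanonical divisor $Q_0$. Each $Y_j$ is the blowup of a section of $Q_{j-1}$, and $Q_j$ is the total transform minus the exceptional divisor.
- A pair $(\lambda,\varphi)$ on $Q_0$ which, on each geometric fibre, comes from some $q$ as above, up to an automorphism of $Z$.

Pull $(\lambda,\varphi)$ back to each $Q_j$. Corollary 2 holds over $R$ by Nakayama's lemma, since $R^1p_*$ commutes with base change.

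## 3. The glued category

Fix a datum, and let $\mathcal A=\ker(\rho_*:D(Y)\to D(Z))$. Let $T$ be the dg-category of triples
$$a\in\mathcal A,\qquad b\in D(Z),\qquad u:(a|_Q\otimes\lambda^{-1})[-1]\to\varphi^*b.$$
Define $i^*:T\to D(Q)$ by $i^*(a,b,u)=\operatorname{cone}(u)$, and put $\mathcal O_X=(0,\mathcal O_Z,0)$. Thus $T=\langle\mathcal A,D(Z)\rangle$, with
$$\operatorname{RHom}(b,a)=0,\qquad \operatorname{RHom}(a,b)=\operatorname{RHom}_Q(i^*a,i^*b).\tag{2}$$

The category $T^c$ is a gluing of smooth proper categories along a perfect bimodule, so it is smooth and proper [LS, Thm. 3.24]. Hence $M$ is compact exactly when $\operatorname{RHom}(G,M)$ is perfect over $R$ for all compact $G$ [TV, Lem. 2.8]. In particular, the right adjoint $i_*$ of $i^*$ preserves compactness.

We record three consequences of the definition.

- By Serre duality, every semiorthogonal decomposition of $\operatorname{Perf}Y$ satisfies (2) for ordinary restriction to $Q$. So $T=D(Y)$ when $q$ is trivial.
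- Since $p_*\mathcal O=\mathcal O$, pullback gives fully faithful functors $\pi^*:T_{j-1}\to T_j$ with $i^*\pi^*=p^*i^*$. This includes $j=0$ if we put $T_{-1}=D(Z)$, $Q_{-1}=Z$ and $p=\varphi$.
- For rational $Y$ over $k$, we get the same $T$ using $\mathcal A=\mathcal O_Y^\perp$, $\lambda=q$ and $\operatorname{Spec}k$ in place of $Z$. Indeed $D(\mathbb P^1)=\langle\mathcal O(-1),\mathcal O\rangle$ satisfies (2) by §2.2. So $T$ is then independent of the tower.

Define $\theta$, $t$ and $\sigma$ by the triangles
$$\theta\xrightarrow{t}\mathrm{id}\to i_*i^*,\qquad \sigma[1]\to i^*i_*\to\mathrm{id}.\tag{3}$$
The triangle identities of the adjunction give $i^*\theta\cong\sigma i^*$ and $\theta i_*\cong i_*\sigma$. Call an endofunctor of $D(Q)$ *standard* if it is tensoring with a line bundle followed by $\tau_*$, for an automorphism $\tau$.

**Proposition 3.** *(a) $\theta$ is an autoequivalence. Over $k$, $\theta[2]$ is the Serre functor of $T^c$.*

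*(b) $\sigma$ is standard. For a line bundle $\Lambda$, the bundles $\sigma\Lambda$ and $\Lambda(-Q)$ have the same degree on each component of each geometric fibre.*

*Proof.* First let $R=k$. If $Y$ is rational, use the description with $Z=\operatorname{Spec}k$.

(a) For a proper category $\mathcal C$ with a functor to $\operatorname{Perf}Q$, Serre duality on $Q$ gives bimodule maps
$$\operatorname{RHom}_{\mathcal C}(M,N)\to\operatorname{RHom}_Q(M,N)\to\operatorname{RHom}_{\mathcal C}(N,M)^*[-1].\tag{4}$$
For $\mathcal C=T^c$ we need a null-homotopy of the composite that makes (4) an exact triangle.

For $\operatorname{Perf}Y$, and hence for $\mathcal A^c$, the triangle $\mathcal O_Y\to\mathcal O_Q\to\omega_Y[1]$ supplies one. Tensoring with $\lambda^{-1}$ does not affect (4).

For $\operatorname{Perf}Z$ with $Z$ a point, use $h^0(\mathcal O_Q)=h^1(\mathcal O_Q)=1$. For $Z$ a curve, (4) comes from $\mathcal O_Z\to\varphi_*\mathcal O_Q\to\omega_Z$, where the second map is dual to the first. For $\rho$ this is a short exact sequence, being the direct image of the previous triangle. So $\mathcal O_Z$ is a subbundle of the rank two bundle $\varphi_*\mathcal O_Q\cong\rho_*\mathcal O_Q$, and we only need the composite to vanish. By Serre duality this can be tested on $H^1(\mathcal O_Z)$, where $\varphi^*=\rho^*$ by (1).

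The complex of bimodule maps between the outer terms of (4) is a shift of the dual Hochschild complex of $\mathcal C$. Hochschild homology is additive in semiorthogonal decompositions. So the two null-homotopies extend to one on $T^c$.

It remains to check exactness when $M$ and $N$ lie in different components. There, by (2), one outer term vanishes and the other is isomorphic to the middle term. Thus $\theta[2]$ is the Serre functor. It is invertible because $T^c$ is smooth and proper.

(b) For a functor $F$ to $D(Q)$ with right adjoint $F^R$, call $\operatorname{cone}(FF^R\to\mathrm{id})$ its *twist*. Let $F_1,F_2$ be the restrictions of $i^*$ to the two components, with twists $W_1,W_2$. By (2), the components of $i_*E$ are $F_1^RW_2E$ and $F_2^RE$. Hence
$$\sigma[2]\cong W_1W_2.\tag{5}$$
Each $F_jF_j^R$ has a perfect kernel, obtained by pullback from $Y\times Y$ or $Z\times Z$. So $\sigma$ has a bounded coherent kernel. This also holds in families.

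For trivial $q$, the functor $\sigma$ is $\sigma_Y=(-)\otimes\mathcal O(-Q)$. Let $W$ be the twist of $\rho^*:D(Z)\to D(Q)$. Apply (5) to the two decompositions of $D(Y)$ that have $\rho^*D(Z)$ first and last. This shows that $W$ is invertible.

Let $g$ be $(-)\otimes q$ in the rational case and $g_q^*$ in the irrational case. By (5), $\sigma$ is respectively
$$g^{-1}\sigma_Y\,(W^{-1}gW)\qquad\text{or}\qquad\sigma_Y\,(W^{-1}gW)\,g^{-1}.$$
So $\sigma$ is an equivalence, and it is standard exactly when $W^{-1}gW$ is. The $q$ with this property therefore form a subgroup of $J$.

This subgroup is open. Indeed, by Nakayama's lemma and the local flatness criterion, it is an open condition on $(x,q)\in Q\times J$ that the fibre $\sigma\mathcal O_x$ of the kernel be a point sheaf. If this holds for all $x$, the kernel is a line bundle on a graph, as in [Hu, Lem. 3.31, Cor. 5.23]. Since $J$ is connected, the subgroup is all of $J$. The degrees of $\sigma\Lambda$ are constant on $J$, which proves the second assertion.

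Now let $R$ be general. The kernel of $\sigma$ has point sheaves as fibres, so it is a line bundle on the graph of a morphism. This morphism is an automorphism because it is one on fibres. Finally, $\theta$ preserves compact objects and commutes with base change. Both full faithfulness and generation by its image can be tested on fibres, since a complex of $R$-modules with zero derived fibres is zero. ∎

## 4. The abelian category

A *step* is a composite $\pi:Y\to Y'$ of consecutive maps of a tower such that $Q$ is $\pi$-ample. For rational $Y$ over $k$ with $Q$ ample, we also allow $Y'=\operatorname{Spec}k$. Every single map of a tower is a step.

Write $T'$, $Q'$, $i'$ for the objects attached to $Y'$, and $p:Q\to Q'$ for the map of curves. Let $\pi_*$ be right adjoint to $\pi^*:T'\to T$. Then
$$\pi_*\pi^*=\mathrm{id},\qquad \pi_*\theta^{-n}i_*=i'_*p_*\sigma^{-n}.$$
We need two more facts.

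**(S1)** *If $\pi_*M=0$ and $i^*M=0$, then $M=0$.*

Indeed, $M$ then lies in $\mathcal A\subset D(Y)$ and is killed by the commutative $\pi_*$. Since $M|_Q=0$, we get $\pi_*(M(nQ))=0$ for all $n$, and $Q$ is $\pi$-ample.

**(S2)** *For coherent $F$ on $Q$ and $n\gg0$, the sheaf $\sigma^{-n}F$ is $p$-acyclic and $p$-globally generated. If $F$ is the pullback of a line bundle on $Q'$, then $\sigma^{-n}F$ is $p$-acyclic for all $n\ge1$.*

It suffices to treat line bundles, since $p$ has fibres of dimension at most one. Acyclicity follows from Proposition 3(b) and Corollary 2. Generation follows from acyclicity by Castelnuovo–Mumford regularity.

On $D(Z)$, let $\mathcal L$ be the family of powers $\mathcal O_Z(-n)$ of an ample bundle, or just $\mathcal O_Z$ if $Z=\operatorname{Spec}R$. Given a step and a family $\mathcal L'$ in $T'$, put
$$\mathcal L=\{\theta^n\pi^*L:\ n\in\mathbb Z,\ L\in\mathcal L'\}.$$
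Its members are compact and restrict to line bundles on $Q$. The phrase "for $\theta^n\pi^*L\ll0$" means, recursively, "for all $n\gg0$ and then all $L\ll0$, depending on $n$". Finitely many conditions of this kind can be met together.

Let $T^{\le0}$ be the closure of $\mathcal L$ under sums, extensions and $[1]$. Any set of compact objects defines a $t$-structure in this way [AJS, Thm. A.1], and its cohomology functors commute with filtered colimits. **Define $\operatorname{qcoh}X$ to be the heart.**

Call $M$ in the heart *$L$-regular* if it is a quotient of some $L^r$ and $\operatorname{Hom}(L,M[j])=0$ for $j>0$. Call $(T,\mathcal L)$ *projective* if the following hold.

- **(P1)** $\mathcal L$ generates $T$, and it is a set of noetherian generators of the heart.
- **(P2)** For some $d$, $\operatorname{Hom}(L,M[j])=0$ whenever $L\in\mathcal L$, $M\in T^{\le0}$ and $j>d$.
- **(P3)** Every coherent object is $L$-regular for $L\ll0$.
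- **(P4)** $i_*$ is $t$-exact, is fully faithful on hearts, and preserves coherence.

The category $D(Z)$ is projective, with $i_*=\mathrm{id}$.

**Theorem 4.** *For any step, if $(T',\mathcal L')$ is projective, then so is $(T,\mathcal L)$.*

*Proof.* By construction $\theta$ is $t$-exact, while $\pi_*$ and $i_*$ are left $t$-exact. For $M$ in the heart put $\Gamma_nM=h^0\pi_*\theta^{-n}M$. This functor is left exact, and $\operatorname{Hom}(\theta^n\pi^*L,M)=\operatorname{Hom}(L,\Gamma_nM)$.

**1. The curve.** Let $F$ be coherent on $Q$ and let $n\gg0$. There is a surjection $L^r\to i'_*p_*\sigma^{-n}F$ with $L\in\mathcal L'$. By (S2), any such surjection induces a surjection $i^*\theta^n\pi^*L^r\to F$. So $i^*\mathcal L$ generates $D(Q)^{\le0}$.

For $P\in\mathcal L$, the object $i_*i^*P=\operatorname{cone}(t_P)$ lies in $T^{\le0}$. Hence $i_*$ is $t$-exact. By (3), $h^0i^*i_*F=F$, so $i_*$ is fully faithful on hearts. For $M$ in the heart,
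$$\ker t_M=i_*h^{-1}i^*M,\qquad\operatorname{coker}t_M=i_*h^0i^*M.\tag{6}$$

If $\operatorname{RHom}(\mathcal L,M)=0$, the same holds for $\operatorname{cone}(t_M)$. Then $i^*M=0$ and $\pi_*M=0$, so $M=0$ by (S1). Thus $\mathcal L$ generates $T$.

**2. Cohomology of the generators.** Let $P=\pi^*L_0$ with $L_0\in\mathcal L'$. We have $\pi_*P=L_0$ and triangles
$$\pi_*\theta^{1-n}P\to\pi_*\theta^{-n}P\to i'_*p_*\sigma^{-n}i^*P .$$
The last term has coherent cohomology in degrees $0$ and $1$, and only in degree $0$ if $n\ge1$. Induction up and down from $n=0$ gives three conclusions:

- for $n\ge0$, $\pi_*\theta^{-n}P$ is a coherent object of the heart;
- for $n\ge1$, the map $\Gamma_nP\to\Gamma_n(i_*i^*P)$ is onto;
- for all $n$, $\pi_*\theta^{-n}P$ lies in degrees $[0,2]$.

The last conclusion shows that $\mathcal L$ lies in the heart and that (P2) holds.

**3. The generators are regular.** It suffices to treat $P=\pi^*L_0$. Take $n\gg0$, and then $L\ll0$ so that $\Gamma_nP$ is $L$-regular. Then $\operatorname{Hom}(\theta^n\pi^*L,P[j])=0$ for $j>0$.

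Choose a surjection $L^r\to\Gamma_nP$, and let $K$ be the cokernel of the adjoint map $\theta^n\pi^*L^r\to P$. By parts 1 and 2, this map is onto after restriction to $Q$. So by (6), $t$ is surjective on $K$ and on all its $\theta$-twists.

On the other hand, $\Gamma_nP\to\Gamma_nK$ is zero. So the composite of $t^n:\theta^n\pi^*L_0\to P$ with $P\to K$ is zero. Thus $t^n:\theta^nK\to K$ is both zero and surjective, and $K=0$.

**4. The generators generate the heart.** A *cover* of $P\in\mathcal L$ is a surjection onto it from a finite sum of members of $\mathcal L$. Consider the objects $M\in T^{\le0}$ such that

- (i) each map $P\to M[j]$, with $P\in\mathcal L$ and $j>0$, vanishes on a cover of $P$;
- (ii) the maps from members of $\mathcal L$ to $M$ are jointly surjective on $h^0$.

This class contains $\mathcal L$ by part 3. It is closed under extensions $M'\to M\to M''$. For (i), take two successive covers. For (ii), use (i) for $M'$ to lift any map $P\to M''$ to $M$ on a cover. The class is also closed under $[1]$ and, by compactness, under sums. So it is all of $T^{\le0}$.

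**5. The generators are noetherian.** Let $P=\pi^*L_0$. For $N\subset P$ put $\bar\Gamma_0N=\Gamma_0N\subset L_0$. For $n\ge1$, let $\bar\Gamma_nN$ be the image of $\Gamma_nN$ in $\Gamma_n(i_*i^*P)$.

*Claim: for an ascending chain $N_l\subset P$, the chains $\bar\Gamma_nN_l$ stabilize uniformly in $n\ge0$.*

The images of $h^0i^*N_l$ in $i^*P$ stabilize at a coherent sheaf $F$. By part 4, for some $l_0$ there is a finite sum $E$ of members of $\mathcal L$ and a map $E\to N_{l_0}$ with $i^*E\to F$ onto. By part 2 and (S2), both maps
$$\Gamma_nE\to\Gamma_n(i_*i^*E)\to\Gamma_n(i_*F)$$
are onto for $n\gg0$. For these $n$ and all $l\ge l_0$, we get $\bar\Gamma_nN_l=\Gamma_n(i_*F)$. Each of the finitely many other $n$ gives a chain in a noetherian object. This proves the claim.

By (6), $t$ embeds $\theta P$ in $P$. Put $N^{(1)}=\theta^{-1}(N\cap\theta P)\subset P$. It contains $N$ by naturality of $t$. Iterating gives $N=N^{(0)}\subset N^{(1)}\subset\cdots$, with exact sequences
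$$0\to\Gamma_{n-1}N^{(a+1)}\to\Gamma_nN^{(a)}\to\bar\Gamma_nN^{(a)}\to0\qquad(n\ge1).\tag{7}$$

Apply the claim to the diagonal chain $N_l^{(l)}$. By monotonicity, $\bar\Gamma_nN_l^{(a)}$ is independent of $a$ and $l$ once both exceed some $l_1$. Then apply the claim to the finitely many chains with $a\le l_1$. We find that for large $l$, all the $\bar\Gamma_nN_l^{(a)}$ are independent of $l$.

By (7) and induction on $n$, so are all the $\Gamma_nN_l^{(a)}$. The objects $\theta^n\pi^*L$ with $n\ge0$ generate the heart by parts 3 and 4. So $N_l$ stabilizes. This proves (P1), and with part 1 it proves (P4).

**6. Serre vanishing.** A coherent $M$ now has a left resolution by finite sums of members of $\mathcal L$. By (P2), $M$ is $L$-regular as soon as the first $d+1$ terms are. So part 3 gives (P3). ∎

The same resolution and part 2 show that $\pi_*\theta^{-n}M$ is a coherent object for $n\gg0$. The resolution also shows that each $\operatorname{Hom}(L,M[j])$ is a finite $R$-module.

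### Proof of Theorem A

Apply Theorem 4 along the tower. Assertion 2 follows from (6), and assertion 3 is proved in §5.

By (P3), a class $M\to N[j]$ between coherent objects, with $j>0$, vanishes on some surjection $L^r\to M$. So $D^b(\operatorname{coh}X)\to T$ is fully faithful [BBD, Prop. 3.1.16]. Its image contains $T^c$ by (P1). Over $k$, every coherent object is compact by the criterion in §3. Thus $D^b(\operatorname{coh}X)=T^c$, and Proposition 3 gives the Serre functor.

Enumerate $\mathcal L$, and choose $L_n\in\mathcal L$ so that the first $n$ members are $L_n$-regular. This condition survives base change. By the argument of part 6, every coherent object over every noetherian $R$-algebra is $L_n$-regular for $n\gg0$. So $(L_n)$ is an ample sequence.

For a noetherian $R$-algebra $R'$, the category $T_{R'}$ consists of the $R'$-modules in $T$. The forgetful functor is conservative and $t$-exact. So $\operatorname{qcoh}X_{R'}$ consists of the $R'$-modules in $\operatorname{qcoh}X$.

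Call $M$ *flat* if $M\otimes^L_RV$ lies in the heart for every $R$-module $V$. For $L,L'\in\mathcal L$, the perfect complex $\operatorname{RHom}(L',L)$ has all its fibres in degrees $\ge0$. So it has Tor-amplitude $\ge0$, and $L$ is flat. Hence the family is flat: it has flat generators.

The tautological data over affine open subsets of $J$ now glue to the family $X^q$. For trivial $q$, the family $\mathcal L$ consists of line bundles on $Y$ and contains all powers of an ample one. So the $t$-structure is the usual one. ∎

## 5. Numerical invariants

Work over $k$. Identify $K_0(T^c)=K_0(\mathcal A^c)\oplus K_0(Z)$ with $K_0(Y)$. This defines rank, $c_1$ and $\chi$. By (2) and connectedness of $J$, the Euler form is that of $Y$. So Riemann–Roch holds, and $\theta$ acts numerically as tensoring with $\omega_Y$.

The members of $\mathcal L$ are numerically line bundles, and their Chern classes form a subgroup of finite index in $\operatorname{NS}(Y)$. So the numbers $\chi(L,M)$, $L\in\mathcal L$, determine the numerical class of $M$. By Proposition 3(b), $i_*F$ has the same numerical class as it has on $Y$. In particular it has rank $0$.

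For a compact $M=(a,b,u)$, the perfect complex $i^*M$ has rank $\operatorname{rk}M$. By (1),
$$\det i^*M\equiv\mathcal O_Q(c_1M)\otimes\lambda^{-\operatorname{rk}a}\otimes q^{\deg b}\pmod{\rho^*\operatorname{Pic}^0Z},\tag{8}$$
where $\deg b=0$ if $Z$ is a point. For the class of a point this equals $q$. That proves assertion 3 of Theorem A.

**Lemma 5.**

*(a) Coherent objects have rank $\ge0$.*

*(b) A member of $\mathcal L$ has no nonzero subobject of rank $0$.*

*(c) If $0\ne I\subset L\in\mathcal L$, then $\chi(I,I)\le1$.*

*(d) Big and nef classes exist, over any $R$.*

*Proof.* By (6) and the noetherian property, a coherent object has a subobject filtered by objects $i_*F$ such that $t$ is injective on the quotient. If $t_M$ is injective, then $i^*M$ is a sheaf, and it has finite length when $\operatorname{rk}M=0$. This proves (a).

(b) Let $N$ be the largest rank $0$ subobject of $P=\pi^*L_0$, where $\pi$ is the top map of the tower. Then $t$ is injective on $N$ and on $P/N$. So $i^*N$ is a finite length subsheaf of the line bundle $i^*P$, and hence zero. Thus $N\cong\theta N$, and $\pi_*N\cong\pi_*\theta^{-n}N$ is a coherent subobject of $L_0$.

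If $Y'$ is a surface, $\pi_*N$ has rank $0$ and vanishes by induction. If $Y'=Z$, it embeds in $\Gamma_{-1}P=\ker(L_0\to h^0\varphi_*\varphi^*L_0)=0$. In both cases $N=0$ by (S1).

(c) By (b), every nonzero endomorphism of $I$ is injective, so $\operatorname{End}I=k$. Composition with $t$ embeds $\operatorname{Hom}(I,\theta I)$ in $\operatorname{End}I$. The image misses the identity because $i^*I\neq0$. So $\operatorname{Ext}^2(I,I)=\operatorname{Hom}(I,\theta I)^*=0$.

(d) Choose $A$ ample on $Z$ such that $H=Q_0+\rho^*A$ is ample on $Y_0$, and pull $H$ back to $Y$. Let $N$ have rank $0$. Replacing $N$ repeatedly by $\pi_*\theta^{-n}N$, we may assume $Y=Y_0$.

If $N=i_*F$, then $H\cdot c_1N\ge0$ as on $Y_0$. If $t_N$ is injective, then $Q\cdot c_1N=\chi(i^*N)\ge0$. When $Z$ is a curve, we also have $\rho^*A\cdot c_1N=\deg A\cdot\operatorname{rk}\pi_*\theta^{-n}N\ge0$. ∎

## 6. Proof of Theorem B

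Let $\pi:Y\to Y'$ be a step over $k$. The category $T$ has the $t$-structure defined by the tower, with generators $\mathcal L$. It also has the *direct* $t$-structure, generated by the subfamily $\theta^n\pi^*\mathcal L'$. Theorem 4 applies to both. The direct one does not depend on how $\pi$ is factored.

**Proposition 6.** *If these $t$-structures differ, there is a class $D$, orthogonal to $K_Y$ and $\pi^*\operatorname{NS}(Y')$, with $D^2=-2$ and with $\mathcal O_Q(D)$ a power of $q$ modulo $\rho^*\operatorname{Pic}^0Z$.*

*Proof.* Some $P\in\mathcal L$ has its top direct cohomology $K\neq0$ in a degree $j>0$. Since $i^*$ is right $t$-exact, $h^0i^*K=h^ji^*P=0$. So all the maps
$$K\to\theta^{-1}K\to\theta^{-2}K\to\cdots$$
are onto. As $K$ is noetherian, they are eventually isomorphisms. Hence $i^*K=0$.

Now use the tower $t$-structure. The map $P\to K[-j]$ is nonzero, so the compact object $K$ has its lowest cohomology $N\ne0$ in a negative degree. Since $K$ and $\pi^*\mathcal L'$ lie in the direct heart,
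$$t_N\text{ is invertible},\qquad \operatorname{Hom}(\pi^*L,N)=0\quad(L\in\mathcal L').\tag{9}$$

By the noetherian property, we may replace $N$ by a nonzero quotient that satisfies (9) and has no proper nonzero quotient satisfying (9). The image of an endomorphism of $N$ satisfies (9). So nonzero endomorphisms are injective, and $\operatorname{End}N=k$. Since $N\cong\theta N$, also $\operatorname{Ext}^2(N,N)=k$. The object $N$ has rank $0$. With $D=c_1N$ we get
$$-D^2=\chi(N,N)\le2,\qquad D\cdot Q=\chi(i^*N)=0.$$

By Serre duality and Lemma 5(b), $\operatorname{Ext}^2(\pi^*L,N)=0$. So (9) gives
$$\chi(\pi^*L,N)=\chi(N)-D\cdot\pi^*c_1(L)\le0\qquad\text{for all }L\in\mathcal L'.$$
An affine function that is bounded above on a lattice is constant. Thus $D\perp\pi^*\operatorname{NS}(Y')$ and $\chi(N)\le0$. Also $D\ne0$, because $\chi(L,N)>0$ for $L\ll0$ in $\mathcal L$.

Since $Q$ is $\pi$-ample, $D$ is orthogonal to an ample class on $Y$. So $D^2<0$ by the Hodge index theorem. It is even because $D\cdot K_Y=0$. Hence $D^2=-2$. The last assertion is (8), since $i^*N=0$. ∎

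Each part of Theorem B compares two factorizations of one step. It suffices to rule out such a class $D$.

**Part 2.** Use $Y_1\to Z$. With $f$ the fibre and $e$ the exceptional curve, the orthogonal lattice is spanned by $f-2e$, of square $-4$.

**Part 3.** Use $\mathbb F_1\to\operatorname{Spec}k$. The lattice $K_Y^\perp$ is spanned by a class of square $-8$.

**Part 4.** Use $\mathbb P^1\times\mathbb P^1\to\operatorname{Spec}k$. Then $D=\pm(1,-1)$, which the hypothesis excludes.

**Part 1.** Use the blowup of two distinct points $x_1,x_2\in Q'$. Then $D=\pm(e_1-e_2)$, and $\mathcal O_Q(D)$ has degree $0$ on every component. So neither $e_1$ nor $e_2$ is a component of $Q$. Hence both points are smooth on $Q'\cong Q$, and $\mathcal O(x_1-x_2)\equiv q^l$ for some $l$.

For a smooth point $x$, (3) and (8) give $q\equiv\det i^*i_*\mathcal O_x=\mathcal O(x-\tau x)$. So with $y=\tau^lx_1$ we have $\mathcal O(y-x_2)\cong\rho^*\xi$ for some $\xi\in\operatorname{Pic}^0Z$. In the irrational case, $Q$ contains a section missing both points, so $\xi$ is trivial.

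Riemann–Roch and duality give $h^0(\mathcal O(y))=1+h^0(\mathcal O(-y))=h^0(\mathcal O_Q)$. So $y$ is a base point of $\mathcal O(y)\cong\mathcal O(x_2)$. This forces $x_2=y=\tau^lx_1$, contrary to the hypothesis. ∎

## 7. Proof of Theorem C

We may assume that $\operatorname{Spec}R$ is connected. We compare numerical classes on different fibres through the functions $L\mapsto\chi(L,-)$ on $\mathcal L$. For a nonzero class this function is a nonzero polynomial in the exponents, so it is nonzero for $L\ll0$. There are countably many classes. We can therefore choose the ample sequence $(L_n)$ so that every tail of it separates numerical classes.

We use three consequences of Serre vanishing, for coherent $N$.

- *Nakayama's lemma holds.* If $R$ is local and $N=\mathfrak mN$, then $\operatorname{Hom}(L_n,N)=\mathfrak m\operatorname{Hom}(L_n,N)$ for $n\gg0$. So $N=0$.
- *If $N$ is flat, each $\operatorname{RHom}(L,N)$ is perfect.* It has finitely generated cohomology and Tor-amplitude in $[0,d]$. In particular the class of $N$ is locally constant.
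- *If $\operatorname{Hom}(L_n,N)$ is flat for $n\gg0$, then $N$ is flat.* Indeed, for a finite module $V$ and $n\gg0$,
$$\operatorname{Hom}\big(L_n,h^{-1}(N\otimes^LV)\big)=\operatorname{Tor}_1\big(\operatorname{Hom}(L_n,N),V\big)=0.$$

First suppose $M=L^r$ with $L\in\mathcal L$.

### 7.1. Boundedness

Consider the kernels $I\subset L^r$ of all quotients with the given Hilbert polynomial, over all geometric points. The polynomial fixes $\operatorname{rk}I$, $H\cdot c_1I$ and $\chi(I)$. The coordinate flag filters $I$ with at most $r$ nonzero subquotients $I_a\subset L$, each of rank one. Put $D_a=c_1I_a$.

We have $H\cdot D_a\le H\cdot c_1L$, and the sum of the $H\cdot D_a$ is fixed. So each $H\cdot D_a$ is bounded. By Riemann–Roch, Lemma 5(c) says that
$$2\chi(I_a)\le1+\chi(\mathcal O_Y)+D_a\cdot(D_a-K_Y).$$
By the Hodge index theorem, the right side tends to $-\infty$ as $D_a\to\infty$ with $H\cdot D_a$ bounded. The sum of the $\chi(I_a)$ is fixed. So the $I_a$, and hence the $I$, have only finitely many numerical classes.

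Choose $L'\in\mathcal L$ with $c_1L'$ a very negative multiple of $H$. Then for all these classes,
$$\chi(L',I_a)>0,\qquad H\cdot c_1(\theta L')<H\cdot D_a.$$
A nonzero map $I_a\to\theta L'$ would be injective with cokernel of rank $0$, contradicting the second inequality. So $\operatorname{Ext}^2(L',I_a)=0$. The first inequality then gives inclusions
$$L'\subset I_a\subset L.$$

For $G\in\mathcal L$, Lemma 5(b) now yields
$$\operatorname{Hom}(G,I_a)\subset\operatorname{Hom}(G,L),\qquad \operatorname{Ext}^2(G,I_a)^*=\operatorname{Hom}(I_a,\theta G)\subset\operatorname{Hom}(L',\theta G).$$
The larger spaces are cohomology groups of fibres of fixed perfect complexes, so their dimensions are bounded. The Euler characteristic then bounds $\operatorname{Ext}^1$. Thus $\dim\operatorname{Ext}^*(G,I)$ is bounded for each $G\in\mathcal L$, and hence for a compact generator.

In any smooth proper dg-category, the objects whose Ext groups from a compact generator have bounded degrees and dimensions form a stack of finite type [TV, Prop. 3.20]. So, up to field extension, all our $I$ are fibres of one compact object $\mathcal I$ over a finitely generated $R$-algebra. By Nakayama's lemma, we may shrink the base so that $\mathcal I\in T^{\le0}$.

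Choose $n_0$ such that $\operatorname{RHom}(L_n,\mathcal I)$ lies in degrees $\le0$ for $n\ge n_0$, and such that some map $L_{n_0}^c\to\mathcal I$ is onto on $h^0$. Apply Serre vanishing also to the cocone of this map, and pass to fibres. We obtain $n_1\ge n_0$ such that every $I$ satisfies:

**(R)** *$I$ is generated by $L_{n_0}$, and $\operatorname{Ext}^{>0}(L_n,I)=0$ for $n\ge n_0$. For $n\ge n_1$, the map $\operatorname{Hom}(L_n,L_{n_0})\otimes\operatorname{Hom}(L_{n_0},I)\to\operatorname{Hom}(L_n,I)$ is onto.*

By Nakayama's lemma, (R) also holds for the kernels of flat families of such quotients. We may take $n_0,n_1$ so large that $M$ is $L_n$-regular for $n\ge n_0$, and $L_{n_0}$ is $L_n$-regular for $n\ge n_1$.

### 7.2. Representability

Fix one of the finitely many numerical classes of quotients $N$. Put $h(n)=\chi(L_n,N)$ and $V_n=\operatorname{Hom}(L_n,M)$. Let $\mathrm{Gr}$ be the Grassmannian of rank $h(n_0)$ quotients of the projective module $V_{n_0}$, with universal subbundle $\mathcal K$. By (R), the assignment $I\mapsto\operatorname{Hom}(L_{n_0},I)$ makes $\operatorname{Quot}$ a subfunctor of $\mathrm{Gr}$.

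For $l\ge n_1$, let $U_l\subset\mathrm{Gr}$ be the locally closed subscheme on which the coherent sheaves
$$\mathcal N_n=\operatorname{coker}\big(\operatorname{Hom}(L_n,L_{n_0})\otimes\mathcal K\to V_n\otimes\mathcal O\big),\qquad n_1\le n\le l,$$
are locally free of rank $h(n)$.

We claim that $\operatorname{Quot}=\bigcap U_l$ as functors. One inclusion is (R). Conversely, for a point $x$ of the intersection, put $N=\operatorname{coker}(L_{n_0}\otimes x^*\mathcal K\to M)$. Then $\operatorname{Hom}(L_n,N)=x^*\mathcal N_n$ for $n\gg0$. So $N$ is flat and has the right class. The subbundle attached to $N$ contains $x^*\mathcal K$ and has the same rank, so $N$ maps to $x$.

The set $\Sigma=\bigcap|U_l|$ is stable under specialization. Indeed, over a discrete valuation ring, the image of $M$ in a quotient of its generic fibre has no torsion over the ring, so it is a flat quotient. An intersection of constructible sets that is stable under specialization is closed [St, Tag 0903]. So $\Sigma$ is closed.

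The constructible sets $|U_l|\setminus\Sigma$ decrease and have empty intersection. By compactness of the constructible topology, they are eventually empty. From then on the $U_l$ form a descending chain of closed subschemes of $\mathrm{Gr}$, which stabilizes. So $\operatorname{Quot}$ is a closed subscheme of $\mathrm{Gr}$.

For general $M$, choose a surjection $L^r\to M$, and then a presentation $L_n^c\to L^r\to M\to0$ with $n\ge n_0$. Let $N$ be the universal quotient of $L^r$. Then $\operatorname{Quot}(M)\subset\operatorname{Quot}(L^r)$ is the zero scheme of $c$ sections of the vector bundle $\operatorname{Hom}(L_n,N)$. ∎

*Remark.* Rains also considers families over a noetherian scheme that admit a tower only étale locally. The noetherian property descends, and Quot is a proper algebraic space by descent. Given a global ample sequence, as in his setting, the map to the Grassmannian is a proper monomorphism. So Quot is again projective.
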